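# The Unavoidable Friends of Extra Gauge Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chirality of the Standard Model fermions determines which other vector bosons must accompany an extra gauge boson. We prove this for every compact gauge group and arbitrary fermion representations, and find the complete list of unavoidable partners for each of the fifteen vector multiplets with linear renormalizable couplings. For the values that the gauge couplings take below about $10^{13}$ GeV, every gauge extension contains a neutral singlet, a weak triplet or a colour octet. These three are the only multiplets that can appear alone.

## 1 General extra gauge bosons and chirality

Enlarging the gauge group of the Standard Model (SM) always brings new particles of spin 1. Searches and global fits usually treat them one multiplet at a time. It is therefore useful to know which multiplets can exist on their own, and which others must come with the rest.

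Del Aguila, de Blas and Pérez-Victoria [1, 2] classified the vectors with linear renormalizable couplings into the fifteen irreducible representations of Table 1 (see also [3]). They observed that SM gauge invariance ties together the components of each multiplet, and that each multiplet can arise from some extended gauge group. Their classification imposes no relation between different multiplets.

Some relations have been found since. Unitarity arguments link a W′ to a Z′ [4], and Baker et al. [5] argued from closure of the algebra that the leptoquark $\mathcal U^2$ needs a Z′. Fonseca and Hirsch [6] listed minimal groups for many vectors and discarded particular ones, such as $F_4$ and $Sp(4)$, because the SM fermions do not fit. Their counting of doublets is a precursor of the Lemma below. Fonseca [7] then realized arbitrary representations, at the price of further vectors. Chirality has also been used to constrain embeddings in simple unified groups [8, 9]. Here we decide which further vectors cannot be avoided, with no restriction on the group.

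A *gauge extension* will mean:

- a compact Lie algebra $\mathfrak g\supset\mathfrak h=su(3)\oplus su(2)\oplus u(1)_Y$, with a positive invariant kinetic term;
- a finite-dimensional representation $\Psi$ of left-handed fermions that reduces under $\mathfrak h$ to three SM families plus a self-conjugate representation.

The extra vectors fill the orthogonal complement of $\mathfrak h$ in $\mathfrak g$. The SM couplings $g_s,g,g'$ are matched at tree level. We write $\mathcal B=(1,1)_0$, $\mathcal W=(1,3)_0$ and $\mathcal G=(8,1)_0$ for extra vectors with the quantum numbers of the SM ones.

**Theorem 1.** *The following hold in every gauge extension.*

*(a) If there is no $\mathcal W$, then $su(2)$ lies in one simple ideal of $\mathfrak g$, with embedding index one. All extra vectors have isospin at most $1/2$, and a coloured doublet requires $g_s\le g$.*

*(b) If there is no $\mathcal G$, then $su(3)$ lies with index one in an ideal $su(n)$, $so(4m+2)$ or $e_6$. All extra vectors are colour singlets, triplets or antitriplets, and a coloured vector of isospin at least $1$ requires $g_s\ge 2g$.*

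*(c) If there is no $\mathcal B$ and some extra vector has nonzero hypercharge, then $g'^2\ge\frac35\min(g^2,g_s^2)$.*

*The constants in the three inequalities are optimal.*

All three inequalities fail when

$$\tfrac53\,g'^2<g^2<g_s^2<4g^2 . \tag{1}$$

With one-loop SM running, Eq. (1) holds from $M_Z$ up to about $10^{13}$ GeV. We call an irreducible representation $V'\neq V$ a *friend* of $V$ if it appears among the extra vectors of every gauge extension that contains $V$ and has the given SM couplings.

**Theorem 2.** *Assume Eq. (1), with $g^2\ne3g'^2$ and $6g_s^2\neq25g'^2$. The friends of the fifteen vectors are exactly those in Table 1. The list is the same if the extensions are required to be anomaly free.*

**Table 1.** The vectors of Refs. [1, 2] and all their friends.

| Vector | Irrep | Friends |
|---|---|---|
| $\mathcal B,\ \mathcal W,\ \mathcal G$ | $(1,1)_0,\ (1,3)_0,\ (8,1)_0$ | none |
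| $\mathcal B^1$ | $(1,1)_1$ | $\mathcal B$ |
| $\mathcal U^2$ | $(3,1)_{2/3}$ | $\mathcal B$ |
| $\mathcal U^5$ | $(3,1)_{5/3}$ | $\mathcal B$; also $\mathcal G$ if $6g_s^2<25g'^2$ |
| $\mathcal L$ | $(1,2)_{-3/2}$ | $\mathcal B$; also $\mathcal W$ if $g^2<3g'^2$ |
| $\mathcal W^1$ | $(1,3)_1$ | $\mathcal B,\mathcal W$ |
| $\mathcal Q^1,\ \mathcal Q^5$ | $(3,2)_{1/6},\ (3,2)_{-5/6}$ | $\mathcal B,\mathcal W$ |
| $\mathcal G^1$ | $(8,1)_1$ | $\mathcal B,\mathcal G$ |
| $\mathcal H$ | $(8,3)_0$ | $\mathcal W,\mathcal G$ |
| $\mathcal X$ | $(3,3)_{2/3}$ | $\mathcal B,\mathcal W,\mathcal G$ |
| $\mathcal Y^1,\ \mathcal Y^5$ | $(\bar6,2)_{1/6},\ (\bar6,2)_{-5/6}$ | $\mathcal B,\mathcal W,\mathcal G$ |

The conditional friends of $\mathcal L$ and $\mathcal U^5$ appear above roughly 4 TeV and $5\times10^6$ GeV, respectively.

As an illustration, embed colour and isospin in $SU(6)$ through $6=(3,2)$. The algebra closes with $\mathcal H$ as its only extra vector. By Theorem 1, however, no choice of fermions for this embedding gives the SM, whatever $U(1)$ factors are added. The friends of $\mathcal H$ are required by the fermions.

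## 2 Friends from chirality

### The chiral character

The self-conjugate fermions cancel in the virtual representation $\Delta=\Psi-\bar\Psi$. Consider an SM group element with colour eigenvalues $e^{i\theta_k}$, where $\sum_k\theta_k=0$, doublet eigenvalues $e^{\pm i\varphi}$, and hypercharge factor $e^{iyY}$.

One family plus a singlet is the even exterior algebra of $(3,1)_{-1/3}+(1,2)_{1/2}$, and its conjugate is the odd one [10]. The character of $\Delta$ is therefore $3\prod_{k=1}^5(1-e^{ix_k})$, with $x_{1,2,3}=\theta_{1,2,3}-y/3$ and $x_{4,5}=y/2\pm\varphi$. Equivalently,

$$\chi=-48i\,\Big(\cos\varphi-\cos\frac y2\Big)\prod_{k=1}^3\sin\Big(\frac{\theta_k}{2}-\frac y6\Big). \tag{2}$$

This function must take equal values on SM elements that are conjugate in the extended group. We take all simple groups to be simply connected.

Normalize the Dynkin index $\ell$ to 1 for the defining representations of $su(n)$ and $sp(n)$. We use two standard facts.

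- Restriction to a simple subalgebra multiplies $\ell$ by the embedding index, a positive integer. An $su(2)$ or $su(3)$ of index one is generated by long-root vectors [11].
- The greatest common divisor of the indices of all representations is 1 for $su(n)$ and $sp(n)$; 2 for $so(n\ge7)$ and $G_2$; 6 for $F_4$ and $E_6$; 12 for $E_7$; and 60 for $E_8$ [12].

Let $\mathfrak g_0$ be a simple ideal with coupling $g_0$, and let $I_3,I_2,I_Y$ be the indices of the projections of the SM factors on it. For $su(n)$, $I_Y=2\,\mathrm{tr}\,Y^2$ in the defining representation. Matching gives

$$g_0^2\ge I_3\,g_s^2,\qquad g_0^2\ge I_2\,g^2,\qquad g_0^2\ge I_Y\,g'^2, \tag{3}$$

with equality for any SM factor that lies entirely in $\mathfrak g_0$.

Each nonzero projection of $su(2)$ on an ideal transforms as $(1,3)_0$. Hence, if there is no $\mathcal W$, $su(2)$ lies in a single simple ideal of any intermediate algebra. The same applies to $su(3)$ if there is no $\mathcal G$.

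**Lemma.** *Let $\mathfrak k$ be the centralizer of $Y$ in $\mathfrak g$. If there is no $\mathcal W$, then $su(2)$ has index one in the simple ideal $\mathfrak f$ of $\mathfrak k$ that contains it. If there is no $\mathcal G$, the same is true of $su(3)$.*

*Proof.* The part $\Delta_Y$ of $\Delta$ with a fixed hypercharge is a virtual representation of $\mathfrak k$. Under colour and isospin,

$$\Delta_{-1/2}=3\,(1,2),\qquad \Delta_{2/3}=-3\,(3,1). \tag{4}$$

Use the first relation for $su(2)$ and the second for $su(3)$. In both cases the embedding index $I$ obeys $I\ell=\pm3$, where $\ell$ is the index of a virtual representation of $\mathfrak f$. So $I=1$ or $I=3$. If $I=3$, then $\ell=\pm1$ and $\mathfrak f$ is $su(n)$ or $sp(n)$. Let $N$ be its defining representation and $\zeta=e^{2\pi i/3}$.

For $su(2)$, index 3 means that $N$ contains three doublets and otherwise isosinglets. If the projection of colour on $\mathfrak f$ acted trivially on the doublets, $\mathfrak f$ would contain at least six copies of $(1,3)_0$. So the doublets form a $(3,2)$ or a $(\bar3,2)$. Then $N$ is not self-conjugate, and $\mathfrak f=su(n)$.

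Take the colour element $\mathrm{diag}(1,\zeta,\zeta^2)$. The shift $\varphi\to\varphi+2\pi/3$ preserves the spectrum on $N$ and does not affect the other factors of the centralizer. The two elements are thus conjugate by an element of $SU(n)$. But the character of $\Delta_{-1/2}$ is $6\cos\varphi$, which is not invariant under the shift.

For $su(3)$, index 3 means that $N$ contains three triplets or antitriplets in total, and otherwise colour singlets. Again $N$ is not self-conjugate, so $\mathfrak f=su(n)$. Each isospin multiplet of triplets or antitriplets in $N$ produces an $(8,1)_0$ in $\mathfrak f$. There can be only one, so the coloured part of $N$ is $(3,3)$ or $(\bar3,3)$.

Choose $e^{2i\varphi}=\zeta$, so that the isospin-1 eigenvalues are $1,\zeta,\zeta^2$. Multiplying by the central colour element $\zeta$ preserves the spectrum on $N$. It changes the character of $\Delta_{2/3}$ from $-3$ to $-3\zeta$, again a contradiction. ∎

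### Weak isospin: proof of Theorem 1(a)

By the Lemma, $su(2)$ is the subalgebra of a root $\beta$ that is long in $\mathfrak f$, with coroot $\beta^\vee=2T_3$. Its centralizer has rank one less than $\mathfrak g$, so we can choose the Cartan subalgebra to contain that of $\mathfrak h$. We must show that $\beta$ is also long in the simple ideal $\mathfrak g_0\supset\mathfrak f$ of $\mathfrak g$.

Suppose it is short. Then there are a root $\gamma\perp\beta$ and a long root $\alpha$ such that

$$\beta^\vee+\gamma^\vee=2\alpha^\vee .$$

In types $B$, $C$ and $F_4$, take $\gamma$ short in a $B_2$ subsystem, with $\alpha=\beta+\gamma$. In $G_2$, take $\gamma$ long, with $\alpha=(3\beta+\gamma)/2$. We have $\gamma(Y)\ne0$, since otherwise $\alpha$ would be a root of $\mathfrak f$ longer than $\beta$.

On the SM Cartan subalgebra, $\gamma$ is therefore a nonzero linear function of $(\theta,y)$ alone. For $\xi$ on the plane $\gamma(\xi)=\pi$, the Weyl reflection in $\gamma$ gives

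$$\xi\ \mapsto\ \xi-\pi\gamma^\vee=\xi+\pi\beta^\vee-2\pi\alpha^\vee .$$

Since $e^{2\pi i\alpha^\vee}=1$, the character is invariant under $\varphi\to\varphi+\pi$ on this plane. By Eq. (2), the product of the three sines vanishes there.

The plane must then coincide with one of the planes $\theta_k-y/3=2\pi m$, with integer $m\ne0$. It follows that $\gamma=(\theta_k-y/3)/2m$. This takes the value $1/2m$ on a colour coroot, whereas weights take integer values on coroots. So $\beta$ is long and $I_2=1$.

All roots other than $\pm\beta$ now have $|T_3|\le1/2$, which bounds the isospin. Any extra doublet lies in $\mathfrak g_0$. If it is coloured, then $I_3\ge1$, and Eq. (3) gives $g^2=g_0^2\ge g_s^2$. ∎

### Colour: proof of Theorem 1(b)

Let $\mathfrak g_0$ be the simple ideal containing colour, and set $y=0$. A character of $\mathfrak g$ is a sum of products of a character of $\mathfrak g_0$ and a character of the remaining factors. The latter see only $SU(2)$, so they are real. But Eq. (2) at $y=0$ is imaginary and not identically zero. Hence:

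$(*)$ *Some character of $\mathfrak g_0$ is not real on the projection of $SU(3)\times SU(2)$.*

In particular $\mathfrak g_0$ has complex representations, so it is $su(n)$, $so(4m+2)$ or $e_6$ [13]. These algebras have a single root length, and the Lemma gives $I_3=1$. In each case we now check the colour content, and show that a coloured vector of isospin at least 1 implies $I_2\ge4$.

- **$su(n)$.** The defining representation is $3+U$, up to conjugation, with $U$ colourless. The coloured extra vectors are $3\otimes\bar U$ and its conjugate. If $U$ contains isospin at least 1, then $I_2\ge4$.

- **$so(4m+2)$.** The vector representation is $3+\bar3+U$. The coloured extra vectors are $3\otimes U$, the isosinglet $\Lambda^2\bar3$, and their conjugates. If $U$ contained an integer isospin, one rotation angle would vanish. The two half-spin characters would then be equal and real, making all characters real, against $(*)$. A half-integer isospin of at least $3/2$ gives $I_2\ge10/2$.

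- **$e_6$.** Colour is one factor of $su(3)^3$, and the coloured extra vectors form $(3,3,3)$ and its conjugate. Isospin acts on the triplet of each other factor as $1+1+1$, $2+1$ or $3$. The last option gives $I_2\ge4$. Otherwise isospin 1 requires $2+1$ in both factors, and then the $27$ restricts to a self-conjugate representation. All characters are polynomials in those of the $78$ and of exterior powers of $27$ and $\overline{27}$. They would all be real, against $(*)$.

Finally, Eq. (3) gives $g_s^2=g_0^2\ge4g^2$. ∎

### Hypercharge: proof of Theorem 1(c)

With no $\mathcal B$, the only SM singlets in $\mathfrak g$ are multiples of $Y$. The projections of $Y$ on the simple ideals and on the centre are singlets, so only one is nonzero. Since some vector is charged, $Y$ lies in a simple ideal $\mathfrak g_0$.

The centre of the centralizer of $Y$ in $\mathfrak g_0$ also consists of singlets, and is thus one-dimensional. Choosing $Y$ dominant, we obtain

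$$Y=c\,\omega^\vee,\qquad c>0,$$

where $\omega^\vee$ is a fundamental coweight.

At $\theta=\varphi=0$, Eq. (2) and its derivative become

$$\chi=96i\,\sin^3\frac y6\,\sin^2\frac y4,\qquad
\frac{d\chi}{dy}=48i\,\sin^2\frac y6\,\sin\frac y4\,\sin\frac{5y}{12}. \tag{5}$$

At $y=2\pi/c$, the element $e^{iyY}$ is central. It is a scalar on each irreducible representation of $\mathfrak g_0$, where $Y$ is traceless, so the derivative must vanish there. The first positive zero of the derivative is $y=12\pi/5$. Therefore

$$c\le 5/6 . \tag{6}$$

Moreover, $\chi$ is odd in $y$, so $Y$ is not conjugate to $-Y$. The Dynkin node of $\omega^\vee$ must then be moved by a symmetry of the diagram, and only three cases remain. In each, $I_Y=2c^2A^{-1}_{ii}$, where $A$ is the Cartan matrix and $i$ is the node.

Set $I=\max(I_2,I_3)$. A nontrivial irreducible representation of $su(3)\oplus su(2)$ of dimension $d$ has one of its two indices at least $d/2$. The only exceptions are $(3,1)$ and $(\bar 3,1)$, for which it is $d/3$. We claim that $I_Y\le\frac53I$.

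- **$su(d_1+d_2)$, with $d_1>d_2$.** The two eigenspaces of $Y$ in the defining representation are irreducible under colour and isospin, since otherwise there would be another singlet. Equation (6) gives
$$I_Y\le\frac{25}{18}\,\frac{d_1d_2}{d_1+d_2}.$$
If $I\ge d_1/2$, then $I_Y<\frac{25}{18}I$. Otherwise $d_1=3$, $d_2\le2$ and $I_3\ge1$, so $I_Y\le\frac53\le\frac53I$.

- **A spinor node of $so(2n)$.** The centralizer of $Y$ is $u(n)$, whose defining representation must again be irreducible. So $I\ge n/3$, while $I_Y=nc^2/2\le25n/72<\frac53I$.

- **A node of $e_6$ with $A^{-1}_{ii}=4/3$ or $10/3$.** All hypercharges are integer multiples of $c/3$. The quark hypercharge $1/6$ forces $c\le1/2$, so $I_Y\le5/3$. Also $I\ge1$, since otherwise the whole Cartan subalgebra of $e_6$ would consist of singlets.

Equation (3) now gives
$$g'^2=\frac{g_0^2}{I_Y}\ge\frac35\,\frac{g_0^2}{I}\ge\frac35\min(g^2,g_s^2).\qquad∎$$

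The Georgi–Glashow model [10] saturates the inequalities in (a) and (c). The optimality of (b) is shown below.

### The complete list: proof of Theorem 2

Under Eq. (1), Theorem 1 yields all the unconditional entries of Table 1. For the two conditional ones, consider a root of $\mathfrak g_0$ that restricts to a weight of the vector. In the metric of the kinetic term, its squared length is at most $g_0^2$ and at least that of its restriction.

- For $\mathcal L$ with no $\mathcal W$, we have $g_0=g$, and so $\frac14g^2+\frac94g'^2\le g^2$.
- For $\mathcal U^5$ with no $\mathcal G$, we have $g_0=g_s$, and so $\frac13g_s^2+\frac{25}9g'^2\le g_s^2$.

These give the stated thresholds. The first is the familiar bound $\sin^2\theta_W\le1/4$ of 3-3-1 models [14].

It remains to exclude any other friend, which we do with anomaly-free examples. Following Ref. [7], take $\mathfrak g=\mathfrak g_0\oplus\mathfrak h'$, where $\mathfrak h'$ is a copy of $\mathfrak h$ and the SM is embedded diagonally. Let the fermions be the usual families of $\mathfrak h'$. There are no anomalies, any SM couplings can be matched for large enough $g_0$, and the extra vectors form the adjoint of $\mathfrak g_0$.

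The choices $\mathfrak g_0=u(1),su(2),su(3)$ give $\mathcal B,\mathcal W,\mathcal G$ alone. Further choices are in Table 2. Where a vector has two rows, the common entries of the last column are exactly its friends.

**Table 2.** Extensions $\mathfrak g_0\oplus\mathfrak h'$. Here $q$ is the hypercharge of $V$, and conjugates are implied in the last column.

| $V$ | $\mathfrak g_0$ | Defining representation | Other extra vectors |
|---|---|---|---|
| $\mathcal B^1$ | $su(2)$ | $(1,1)_{1/2}+(1,1)_{-1/2}$ | $\mathcal B$ |
| $\mathcal L$ | $su(3)$ | $(1,2)_{-1/2}+(1,1)_1$ | $\mathcal B,\mathcal W$ |
| $\mathcal U^5$ | $su(4)$ | $(3,1)_{5/12}+(1,1)_{-5/4}$ | $\mathcal B,\mathcal G$ |
| $\mathcal W^1$ | $so(5)$ | $(1,3)_0+(1,1)_{\pm1}$ | $\mathcal B,\mathcal W$ |
| $\mathcal H$ | $su(6)$ | $(3,2)_0$ | $\mathcal W,\mathcal G$ |
| $\mathcal G^1$ | $su(6)$ | $(3,1)_{1/2}+(3,1)_{-1/2}$ | $\mathcal B,\mathcal G,\mathcal B^1$ |
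| $\mathcal G^1$ | $so(10)$ | $(8,1)_0+(1,1)_{\pm1}$ | $\mathcal B,\mathcal G,(10,1)_0$ |
| $\mathcal X$ | $su(6)$ | $(3,1)_{1/3}+(1,3)_{-1/3}$ | $\mathcal B,\mathcal W,\mathcal G,(1,5)_0$ |
| $\mathcal X$ | $so(9)$ | $(1,3)_0+(3,1)_{2/3}+(\bar3,1)_{-2/3}$ | $\mathcal B,\mathcal W,\mathcal G,(\bar3,1)_{4/3}$ |
| $\mathcal Y^{1,5}$ | $su(8)$ | $(\bar6,1)_{q/4}+(1,2)_{-3q/4}$ | $\mathcal B,\mathcal W,\mathcal G,(27,1)_0$ |
| $\mathcal Y^{1,5}$ | $su(9)$ | $(\bar3,2)_{q/3}+(3,1)_{-2q/3}$ | $\mathcal B,\mathcal W,\mathcal G,\mathcal H,(3,2)_q$ |

For $\mathcal L$ with $g^2>3g'^2$, the model of Pisano, Pleitez and Frampton [14] contains only $\mathcal L$ and $\mathcal B$.

For $V=(3,n)_q$ with $n=1,2,3$, we use a variant of quark–lepton unification [15],
$$SU(3+n)\times SU(2)'\times U(1)_X .$$
The defining representation of the first factor is $N=(3,1)_a+(1,n)_{a-q}$, with $a=nq/(3+n)$. Isospin is diagonal between the first two factors, and $Y$ is the sum of $X$ and the charge displayed in $N$. Each family contains

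$$(N,2')_{1/6-a}+(\bar N,1)_{a-2/3}+(\bar N,1)_{a+1/3}.$$

We add singlets of $SU(3+n)$ that pair off the colourless components of these fields, and others that supply the SM leptons.

The cubic $SU(3+n)$ anomaly is $2-1-1=0$. Its mixed anomaly with $X$ is $2(\frac16-a)+(a-\frac23)+(a+\frac13)=0$. The remaining local anomalies then equal the SM ones, and vanish. For $n=1,2,3$ there are $6,8,8$ doublets of $SU(2)'$ per family and no isospin above $3/2$, so the global anomaly [16] is absent too.

The unified coupling is $g_s$. The other two couplings can be matched whenever

$$g_s^2>\frac{n(n^2-1)}6\,g^2,\qquad g_s^2>\frac{6nq^2}{3+n}\,g'^2 .$$

For $n=1$ the only other extra vector is $\mathcal B$. This covers $\mathcal U^2$, and $\mathcal U^5$ when $6g_s^2>25g'^2$. For $n=2$ the others are $\mathcal B$ and $\mathcal W$, which covers $\mathcal Q^1$ and $\mathcal Q^5$. This proves Theorem 2. The case $n=3$ has no $\mathcal G$ and allows any ratio $g_s/g>2$, so the constant in Theorem 1(b) is optimal. ∎

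These examples admit renormalizable symmetry breaking. By the Mostow–Palais theorem [17], the SM group is the stabilizer of a vector $v$ in some scalar representation $S$. The orbit of $v$ is cut out by finitely many invariant polynomial equations. Additional scalars $\phi_k\in S^{\otimes k}$, with $\phi_1=\phi$ and $\phi_{k+1}=\phi\otimes\phi_k$, make all the equations at most quadratic. The sum of their squares is the required quartic potential.

Any further SM-invariant expectation value can be included in $v$. Yukawa couplings can therefore leave any chosen copy of the three families light. This lets us couple $V$ to an allowed SM current $\bar\psi_1\gamma_\mu\psi_2$ by fermion mixing, as in Ref. [7]. Add $S\otimes\Psi$ and its conjugate, and keep light both $v\otimes\psi_2$ and the copy of $\psi_1$ in $(Vv)\otimes\psi_2$.

## 3 Some consequences of the classification

We begin with a statement that covers all representations, inside or outside Table 1.

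**Corollary.** *Under Eq. (1), every gauge extension with $\mathfrak g\ne\mathfrak h$ contains a $\mathcal B$, a $\mathcal W$ or a $\mathcal G$. These are the only multiplets that can be the sole extra vector.*

*Proof.* If all three are absent, Theorem 1 leaves only copies of $(1,2)_0$, $(3,1)_0$ and $(\bar3,1)_0$. None has a zero weight, so $\mathfrak g$ has rank four. Since $Y$ is central, the semisimple part has rank three. By Theorem 1(b), the ideal containing colour is $su(3)$ or $su(4)$. The latter would be the whole semisimple part, but it does not contain $su(3)\oplus su(2)$. So the semisimple part is $su(3)\oplus su(2)$, and $\mathfrak g=\mathfrak h$. ∎

Next, a hierarchy of breaking scales cannot remove the friends. Every algebra between $\mathfrak h$ and $\mathfrak g$ is itself a gauge extension, with the same fermions and SM couplings. Let the scalar expectation value be $\Lambda v_1+v_2$, and send $\Lambda\to\infty$ at fixed gauge couplings.

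If $V$ keeps a finite mass, the stabilizer of $v_1$ contains a copy of $V$, and hence a copy of each friend. On these generators the mass form depends only on $v_2$. By the variational principle, the lightest vector in each friend representation also keeps a finite mass. Likewise, the last stage of breaking down to the SM always gives mass to a $\mathcal B$, a $\mathcal W$ or a $\mathcal G$.

Let us finally return to the applications in Ref. [1]. A gauge boson $\mathcal W^1$, considered there for its effect on the $\rho$ parameter, always comes with a $\mathcal B$ and a $\mathcal W$. Their presence in Fonseca's model [7] is thus unavoidable. Of the ten vectors that contribute to top pair production, seven cannot appear alone, and their friends are among the remaining three.

Theorem 1 also excludes several of the minimal embeddings listed in Ref. [6], for arbitrary fermions and any number of $U(1)$ factors. These include $SO(9)$ for $\mathcal X$, $SU(8)$ for $\mathcal Y^{1,5}$, and $SO(10)\times SU(2)_L$ for $\mathcal G^1$.

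## 4 Conclusions

SM gauge invariance sorts the extra vectors into fifteen multiplets. When they are gauge bosons, the chirality of three families also relates the multiplets to one another. We have determined every unavoidable partner: twelve of the fifteen have at least one, and it is always a singlet Z′, a weak triplet or a colour octet.

The results concern finite-dimensional gauge theories in which the extra fermions are vector-like under the SM. They do not cover composite resonances, and they fix neither the mass ratios nor the couplings of the friends to light fermions. Within this scope, Table 1 lists the particles that must accompany the discovery of any of the fifteen vectors.

## References

1. M. Pérez-Victoria, *Z′ Bosons and Friends*, arXiv:1107.0851.
2. F. del Aguila, J. de Blas and M. Pérez-Victoria, arXiv:1005.3998.
3. J. de Blas, J. C. Criado, M. Pérez-Victoria and J. Santiago, arXiv:1711.10391.
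4. K. S. Babu, J. Julio and Y. Zhang, arXiv:1111.5021.
5. M. J. Baker, J. Fuentes-Martín, G. Isidori and M. König, arXiv:1901.10480.
6. R. M. Fonseca and M. Hirsch, arXiv:1612.04272.
7. R. M. Fonseca, arXiv:2205.12294.
8. R. M. Fonseca, Nucl. Phys. B **897**, 757 (2015), arXiv:1504.03695.
9. P. Agrawal, M. Nee and M. Reig, arXiv:2611.24671.
10. H. Georgi and S. L. Glashow, Phys. Rev. Lett. **32**, 438 (1974); J. Baez and J. Huerta, arXiv:0904.1556.
11. E. B. Dynkin, Amer. Math. Soc. Transl. Ser. 2 **6**, 111 (1957).
12. Y. Laszlo and C. Sorger, Ann. Sci. École Norm. Sup. **30**, 499 (1997).
13. R. Slansky, Phys. Rept. **79**, 1 (1981).
14. F. Pisano and V. Pleitez, Phys. Rev. D **46**, 410 (1992); P. H. Frampton, Phys. Rev. Lett. **69**, 2889 (1992).
15. J. C. Pati and A. Salam, Phys. Rev. D **10**, 275 (1974).
16. E. Witten, Phys. Lett. B **117**, 324 (1982).
17. G. D. Mostow, Ann. Math. **65**, 432 (1957); R. S. Palais, J. Math. Mech. **6**, 673 (1957).
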